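\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\bd}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Int}{int}

\title[Translated points and overtwistedness]{Contactomorphisms without translated points on every closed overtwisted manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We prove that every closed overtwisted contact manifold, in every dimension, carries a contact form and a contact isotopy whose time-1 map has no translated points. Consequently, Sandon's conjecture fails in every homotopy class of almost contact structures on every closed manifold of dimension at least three. One overtwisted counterexample was known before, on the three-sphere.
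\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Let $\alpha$ be a contact form on a closed manifold $Y$, and let $\psi$ be the time-1 map of a contact isotopy. The function $g$ defined by $\psi^{*}\alpha=e^{g}\alpha$ is called the \emph{scaling exponent} of $\psi$. A point $x$ is a \emph{translated point} if $g(x)=0$ and $\psi(x)$ lies on the Reeb orbit through $x$. Sandon introduced this notion (see \cite{sandon-2012}) and proposed the following counterpart of the Arnol'd conjecture \cite[Conjecture 1.2]{sandon-2013}:

\smallskip
{\itshape For every $\alpha$ and $\psi$, the number of translated points is at least the minimal number of critical points of a smooth function on $Y$.}
\smallskip

Translated points are known to exist on hypertight contact manifolds \cite{afm,meiwes-naef}, on lens spaces \cite{sandon-2013,gkps,allais}, and in the presence of a filling with non-zero Rabinowitz Floer homology \cite{albers-merry}. They also exist when the oscillation norm of $\psi$ is smaller than the minimal period of the Reeb flow; this is due to Shelukhin \cite{shelukhin} for Liouville fillable manifolds, and we refer to \cite{oh} for the general case.

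On the other hand, Cant \cite{cant} found contactomorphisms of the standard sphere with no translated points at all, and Cant and Hedicke \cite{cant-hedicke} showed that such maps occur arbitrarily close to Shelukhin's threshold. This leaves the problem of deciding on which contact manifolds translated points can disappear. Hedicke and Shelukhin \cite{hedicke-shelukhin} gave further examples, among them the open books with subcritical pages, and suggested that the phenomenon is tied to non-orderability in the sense of \cite{ep}. The overtwisted manifolds are the main test case for this picture. Recently Hedicke \cite[Theorem 1.3]{hedicke} treated one of them, the overtwisted three-sphere with Hopf invariant $-1$. To our knowledge, no other overtwisted example has been found.

We settle the overtwisted case completely.

\begin{theorem}\label{theorem:main}
  Let $(Y,\xi)$ be a closed, connected, cooriented, overtwisted contact manifold of dimension $2n+1\ge 3$. There exist a contact form $\alpha$ for $\xi$ and a contact isotopy whose time-1 map $\psi$ has no translated points relative to $\alpha$.

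  Moreover, if $q\ge 2$ is a power of two, then $\alpha$ and $\psi$ can be chosen so that $\psi^{k}$ has no translated points for every $k\ge 1$ not divisible by $q$.
\end{theorem}

Every almost contact structure is homotopic to an overtwisted contact structure \cite{eliashberg,bem}. Hence no hypothesis on the topology of $Y$, or on the homotopy class of $\xi$, can force translated points to exist:

\begin{corollary}
  On a closed connected manifold of dimension at least three, every homotopy class of cooriented almost contact structures contains a contact structure satisfying the conclusion of Theorem \ref{theorem:main}. In particular, Sandon's conjecture has a counterexample on every closed orientable three-manifold.
\end{corollary}

The form $\alpha$ and the map $\psi$ are built together. We will produce finitely many disjoint solid tori $S^{1}\times D^{2n}$ and finitely many contact spheres in $Y$ such that:
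\begin{enumerate}
\item each solid torus and each sphere is a union of Reeb orbits,
\item each of them is displaced from itself by $\psi$, and
\item the scaling exponent of $\psi$ is negative everywhere else.
\end{enumerate}
These three properties clearly exclude translated points.

\subsection{The overtwisted $h$-principle}
\label{sec:h-principle}

All contact structures are cooriented, and contactomorphisms preserve the coorientation. An \emph{almost contact structure} is a cooriented hyperplane field equipped with a symplectic form, the latter defined up to a positive function. It determines an orientation. The almost contact structures inducing a given orientation are the sections of a bundle whose fiber is homotopy equivalent to $\mathrm{SO}(2n+1)/\mathrm{U}(n)$; this fiber is connected and simply connected. Homotopies are through almost contact structures unless we say otherwise.

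A contact manifold is \emph{overtwisted} if it contains a copy of the model disk of \cite{bem}. By \cite[Corollary 1.4]{bem}, it then contains an \emph{overtwisted ball}, that is, a smoothly embedded closed ball with overtwisted interior. We use the following results of Borman, Eliashberg and Murphy, which are due to Eliashberg \cite{eliashberg} in dimension three. Here $A$ is a closed subset of a $(2n+1)$-manifold $M$.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} An almost contact structure which is contact near $A$ is homotopic, relative to a neighbourhood of $A$, to a contact structure \cite[Theorem 1.1]{bem}.
\item\label{H2} Suppose that $M\setminus A$ is connected. Fix a contact germ along $A$ and an embedding of the model disk into $M\setminus A$. Among the structures having this germ and this overtwisted disk, the inclusion of the contact structures into the almost contact structures is a weak homotopy equivalence \cite[Theorem 1.2]{bem}.
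\item\label{H3} Homotopic overtwisted contact structures on a closed connected manifold are isotopic \cite[Corollary 1.3]{bem}.
\end{enumerate}
In \ref{H1} the result can be made overtwisted in each of finitely many non-empty open subsets of $M\setminus A$. One first deforms the given structure to the model near some small disks, and then adds these disks to $A$.

\subsection{On earlier constructions}
\label{sec:earlier}

The examples in \cite{cant,cant-hedicke,hedicke-shelukhin,hedicke} start from a focusing map, which expands the contact form near one set and contracts it towards another. These two sets are points, or skeleta of pages of an open book, and they must be positioned so that no Reeb chord joins them. In an overtwisted manifold the complement of such a skeleton is never overtwisted \cite[Remark 1.2]{hedicke-shelukhin}, so the $h$-principle does not help to move it. This is why \cite{hedicke} relies on the classification of non-loose unknots in $S^{3}$.

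Our map has no expanding skeleton. It is modelled on the downward gradient flow of a Morse function. The saddles of index at most $n$ have local models with $g<0$. Each saddle of larger index is traded for one of small index together with a critical sphere, and the sphere has a local model with $g=0$. The $h$-principle is used to join these models, and it is applied on the \emph{spaces of orbits} between consecutive critical levels. The extrema are enclosed in solid tori, inside which no control on $g$ is needed.

The proof makes no use of positive loops. It gives no information about a contact form prescribed in advance, and it leaves open whether every non-orderable manifold satisfies the conclusion of Theorem \ref{theorem:main}.

\subsection{Sources of the ideas}
\label{sec:sources}

The strategy of confining the zero set of $g$ and then separating it from its image comes from \cite{cant,cant-hedicke}. Orbit spaces of basins are a standard tool for Morse-Smale diffeomorphisms, as in \cite{bonatti-grines}, and our critical spheres are relatives of Asimov's round handles \cite{asimov}. Morse theory is combined with overtwisted structures on hypersurfaces, for a different purpose, in \cite{bertelson-meigniez}. Rescaling a form along a gradient-like system to obtain a sign is familiar from the theory of convex hypersurfaces \cite{giroux,breen}.

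\section{Construction of the contactomorphism}
\label{sec:construction}

We begin in \S\ref{sec:consequences} by putting the $h$-principle in the form in which it will be used. In \S\ref{sec:gradient-like} we define a gradient-like diffeomorphism $f$ of $Y$ which preserves $\xi$ near its saddles. The heart of the argument is \S\ref{sec:invariant}, where $f$ is modified so that it preserves a contact structure on the complement of its finitely many sinks and sources. The contact form is chosen in \S\ref{sec:form}. In \S\ref{sec:filling} we fill in the sinks and sources and finish the proof of Theorem \ref{theorem:main}.

\subsection{Two consequences of the $h$-principle}
\label{sec:consequences}

\begin{lemma}\label{lemma:path}
  Let $M$ be a compact connected manifold, possibly with boundary, and let $Z\subset \Int M$ be a closed submanifold of positive codimension. Let $\eta^{s}$, $s\in [0,1]$, be a path of almost contact structures which is constant near $\bd M$. Suppose that $\eta^{0}$ is an overtwisted contact structure and that $\eta^{1}$ is contact near $Z$.

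  Then the path can be deformed to a path of contact structures whose endpoint is overtwisted on every component of $M\setminus Z$. The deformation fixes $\eta^{0}$, fixes $\eta^{1}$ near $Z$, and fixes every $\eta^{s}$ near $\bd M$.
\end{lemma}
\begin{proof}
  Let $B\subset \Int M$ be an overtwisted ball for $\eta^{0}$, and let $h_{s}$ be an isotopy supported in $\Int M$ which moves $B$ off $Z$. Precede the given path by $(h_{s})_{*}\eta^{0}$ and its reverse. The first of these pieces already consists of contact structures, so we may discard it and assume that $B\cap Z=\emptyset$.

  Choose $b:M\to [0,1]$ equal to $0$ near $B$ and to $1$ near $Z$, and replace $\eta^{s}(x)$ by $\eta^{sb(x)}(x)$. This is a deformation of the permitted kind, and it makes the path constant near $B$. By \ref{H1}, deform $\eta^{1}$ relative to a neighbourhood of $Z\cup B\cup \bd M$ to a contact structure which is overtwisted on every component of $M\setminus Z$, and prolong the path by this homotopy. Both endpoints are now contact, and all the structures share an overtwisted disk in $B$. The lemma follows from \ref{H2}.
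\end{proof}

The next lemma will show that our map is contact isotopic to the identity. It needs a hypothesis on overtwisted balls because overtwisted disks need not be isotopic to one another; see \cite{vogel}.

\begin{lemma}\label{lemma:isotopy}
  Let $\eta$ be a contact structure on $Y$, and let $\psi_{t}$ be a smooth isotopy from the identity to a contactomorphism $\psi$ of $\eta$. Suppose that the loop $(\psi_{t})_{*}\eta$ is contractible through almost contact structures, and that there are overtwisted balls $B,B'$ with $B'$ disjoint from $B\cup \psi(B)$. Then $\psi$ is contact isotopic to the identity.
\end{lemma}
\begin{proof}
  By Gray's theorem, $\varphi\mapsto \varphi_{*}\eta$ is a Serre fibration from the diffeomorphism group to the space of contact structures, and its fiber is the contactomorphism group. It therefore suffices to contract the loop through contact structures.

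  Let $\theta_{z}$ be a family of almost contact structures parametrized by the unit disk $\D$, which traces out our loop on the upper semicircle and equals $\eta$ on the lower one. The horizontal diameter $I$ cuts $\D$ into halves $\D_{\pm}$.

  Over the upper semicircle we have the embeddings $e_{z}=\psi_{t}|_{B}$, the first and last of which miss $B'$. The space of embeddings of a ball is homotopy equivalent to the frame bundle, and a path in $Y$ can be pushed off $B'$. Hence $e_{z}$ extends to a family of embeddings over $\D_{+}$ with $e_{z}(B)\cap B'=\emptyset$ for $z\in I$. The subsets:
  \begin{equation*}
    \set{(z,e_{z}(x)):z\in \D_{+},\ x\in B}\quad\text{and}\quad \D_{-}\times B'
  \end{equation*}
  of $\D\times Y$ are disjoint, and each deformation retracts onto its part over $\bd \D$. After a homotopy relative to $\bd\D$, we may thus assume that $\theta_{z}=(e_{z})_{*}\eta$ on the first subset and $\theta_{z}=\eta$ on the second.

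  Fix overtwisted disks $\Delta\subset \Int B$ and $\Delta'\subset \Int B'$. Apply \ref{H2} over $I$, relative to its endpoints, with $A=B'$ and the disk $e_{z}(\Delta)$. Then apply it over $\D_{+}$ with the disk $e_{z}(\Delta)$, and over $\D_{-}$ with the disk $\Delta'$, each time relative to the boundary. In the first two applications the moving disk is made stationary by isotopy extension, which over $I$ can be done away from $B'$. The result is a family of contact structures over $\D$.
\end{proof}

\subsection{A gradient-like diffeomorphism}
\label{sec:gradient-like}

\subsubsection{Permuting the critical points}
\label{sec:permuting}

The displacement of the solid tori and the spheres will come from the following symmetry.

\begin{lemma}\label{lemma:morse}
  For every power of two $q$, there are a Morse function $F$ on $Y$ and a diffeomorphism $\sigma$, isotopic to the identity, with $F\circ\sigma=F$ and:
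  \begin{enumerate}[label=(\alph*)]
  \item every critical point whose index is not $1$ has period exactly $q$ under $\sigma$, and $\sigma^{q}=\id$ near it,
  \item every critical point of index $1$, of period $a$ say, has a Morse chart in which $\sigma^{a}$ either is the identity, or changes the signs of the negative coordinate and of one positive coordinate.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For $q=1$, take any Morse function and $\sigma=\id$. We pass from $q$ to $2q$ by making the following change along each orbit of critical points of index $\mu\ne 1$.

  Choose a point $p$ of the orbit and a round Morse chart $v$ centered at $p$. Take it so small that $\sigma^{q}=\id$ on it, and that its $q$ images under the powers of $\sigma$ are disjoint. If $\mu=0$, let $E$ be a coordinate plane. If $\mu\ge 2$, let $E$ be spanned by $2\lfloor \mu/2\rfloor$ of the negative coordinate axes. Regard $E$ as a complex vector space and define the cut-off rotation:
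  \begin{equation*}
    R(v)=(e^{i\pi\chi(\abs{v})}v_{E},v_{E^{\perp}}),
  \end{equation*}
  where $\chi=1$ on a smaller ball $D$ and $\chi=0$ near the boundary of the chart. This map preserves $F$ and is isotopic to the identity.

  Add to $F$ a diagonal quadratic form in $v_{E}$, multiplied by a radial cut-off function supported in $\Int D$. Choose the form so that near $p$ it reverses one of the signs along $E$ if $\mu=0$, all but one of them if $\mu\ge 2$ is even, and all of them if $\mu$ is odd. Then $p$ has index $1$. The new function is still $R$-invariant. It is unchanged on $E^{\perp}$, so $p$ is its only critical point in $E^{\perp}$. Since $R$ is a free involution of $D\setminus E^{\perp}$, a small invariant perturbation supported there makes the other critical points non-degenerate.

  Transport the new function to the other $q-1$ charts using $\sigma$, and replace $\sigma$ by $\sigma R$. The newly created critical points have period $2q$, and $\sigma^{2q}=\id$ near them. Near $p$, the map $\sigma^{q}$ is $-1$ on $E$ and $1$ on $E^{\perp}$.

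  Finally, let $E'=E$ if $\mu$ is odd. If $\mu$ is even, let $E'\subset E$ be a coordinate subspace of codimension two on which $F$ is now positive definite. Composing $\sigma$ with a cut-off rotation of $E'$, supported very close to $p$, achieves (b) at $p$.
\end{proof}

Fix $q\ge 2$, and $F,\sigma$ as in the lemma. The local constructions in \S\ref{sec:contracting} and \S\ref{sec:neutral} are made at one point of each $\sigma$-orbit and then transported by the powers of $\sigma$. This is consistent, because the first return maps in (a) and (b) preserve all of the objects involved.

\subsubsection{Contracting saddles}
\label{sec:contracting}

Near a critical point of index $1\le \mu\le 2n$, name the Morse coordinates $(z,w,x,y)\in \R\times \C^{n-m}\times \R^{m}\times \R^{m}$ so that:
\begin{equation}\label{eq:morse-chart}
  F=\mathrm{const}+z^{2}\pm\abs{w}^{2}-\abs{x}^{2}+\abs{y}^{2}.
\end{equation}
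If $\mu\le n$ the sign is $+$ and $m=\mu$; if $\mu>n$ the sign is $-$ and $m=2n-\mu$. In case (b), we arrange that the involution is $(x,y)\mapsto (-x,-y)$. Set:
\begin{equation*}
  \alpha_{0}=\d z+\lambda+\tfrac{1}{2}(x\cdot \d y-y\cdot \d x),
\end{equation*}
where $\lambda$ is the radial Liouville form on $\C^{n-m}$. Replacing $z$ by $-z$ if necessary, we may assume that $\alpha_{0}$ induces the same orientation as $\xi$. By Darboux's theorem, after an isotopy of $\xi$ we have $\xi=\ker\alpha_{0}$ on a small round ball around each of these critical points. The map $\sigma$ permutes these \emph{Darboux balls} and preserves $\xi$ on them.

When the sign in \eqref{eq:morse-chart} is $+$, put:
\begin{equation}\label{eq:contracting}
  \alpha_{1}=\alpha_{0},\qquad V=-2z\bd_{z}-w\cdot\bd_{w}+x\cdot\bd_{x}-3y\cdot\bd_{y},
\end{equation}
where $w\cdot \bd_{w}$ is the real radial vector field. Then $L_{V}\alpha_{1}=-2\alpha_{1}$, and $\d F(V)<0$ away from the origin. If $m\ge 1$, we call the origin a \emph{contracting saddle}.

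\subsubsection{Neutral spheres}
\label{sec:neutral}

When the sign in \eqref{eq:morse-chart} is $-$, we modify $F$ inside the Darboux ball. Choose $h:[0,\infty)\to \R$ with $h'=1$ near $0$ and $h(u)=-u$ for $u\ge 2$, whose only critical point is a non-degenerate maximum at $u=1$. Write $b(u)=h(u)+u$, and add to $F$ the function:
\begin{equation*}
  \delta\, b(\abs{w}^{2}/\delta)\,\beta(z^{2}+\abs{x}^{2}+\abs{y}^{2}),
\end{equation*}
where $\beta$ is a cut-off function with small support, equal to $1$ near $0$. If $\delta>0$ is so small that $\delta\max\abs{b}\max\abs{\beta'}<1$, then the derivatives of the new function in $(z,x,y)$ vanish only when $z=x=y=0$. Its critical set in the ball therefore consists of the origin and the sphere:
\begin{equation*}
  S=\{z=x=y=0,\ \abs{w}^{2}=\delta\}.
\end{equation*}
Near the origin, $F$ now has the form \eqref{eq:morse-chart} with the sign $+$, and we use \eqref{eq:contracting}. The origin is a contracting saddle if $m\ge 1$, and a local minimum if $m=0$.

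Near $S$, we use as coordinates $z$ together with:
\begin{equation*}
  \omega=e^{2iz/\delta}\frac{w}{\abs{w}},\qquad \tau=\frac{1}{\abs{w}^{2}}-\frac{1}{\delta},\qquad x'=\frac{x}{\abs{w}},\qquad y'=\frac{y}{\abs{w}}.
\end{equation*}
Since $\omega^{*}\lambda=\abs{w}^{-2}\lambda+\delta^{-1}\d z$, we have:
\begin{equation}\label{eq:neutral}
  \alpha_{1}:=\abs{w}^{-2}\alpha_{0}=\omega^{*}\lambda+\tau\,\d z+\tfrac{1}{2}(x'\cdot\d y'-y'\cdot \d x').
\end{equation}
The Reeb vector field of $\alpha_{1}$ only rotates $\omega$, so it is tangent to $S$. In these coordinates, define:
\begin{equation*}
  V=\tau\bd_{\tau}-z\bd_{z}+x'\cdot\bd_{x'}-y'\cdot\bd_{y'}.
\end{equation*}
Then $L_{V}\alpha_{1}=0$. Up to a constant and terms of third order, $F$ equals $-c\tau^{2}+z^{2}-\delta\abs{x'}^{2}+\delta\abs{y'}^{2}$ with $c>0$. Hence $\d F(V)<0$ near $S$, except on $S$ itself. We call $S$ a \emph{neutral sphere}.

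\subsubsection{The diffeomorphism}
\label{sec:diffeo}

The critical set of the modified function $F$ consists of contracting saddles, neutral spheres, and a finite set $P$ of local minima and maxima. We refer to the components of the first two kinds as \emph{saddles}. Every point of $P$ and every neutral sphere has period exactly $q$ under $\sigma$.

Near $P$, let $V$ be the negative gradient of $F$ in the Morse charts, chosen equivariantly. Using a partition of unity, extend $V$ to $Y$ so that $\d F(V)<0$ outside $\Crit F$. Let $\varphi_{t}$ be its flow, and set:
\begin{equation*}
  f=\sigma\circ\varphi_{1}.
\end{equation*}
Then $F\circ f<F$ outside $\Crit F$, and $f=\sigma$ on $\Crit F$. Moreover:
\begin{equation}\label{eq:local-exponent}
  f^{*}\alpha_{1}=\left\{
    \begin{aligned}
      &e^{-2}\alpha_{1}&&\text{near the contracting saddles},\\
      &\alpha_{1}&&\text{near the neutral spheres}.
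    \end{aligned}
  \right.
\end{equation}
Near $\Crit F$, the map $\sigma$ has finite order and commutes with $\varphi_{t}$. The local stable and unstable manifolds of $f$ are thus those of the linear models above. For each saddle, both have positive codimension.

Let $\sigma_{t}$ be an isotopy from $\id$ to $\sigma$. Let $f_{t}$, $t\in [0,1]$, be the concatenation of $\varphi_{t}$ and $\sigma_{t}\varphi_{1}$, parametrized to be stationary near its endpoints. We observe:
\begin{equation}\label{eq:formal}
  \text{\itshape near the saddles, $f_{t}^{*}\xi$ is a contractible loop based at $\xi$.}
\end{equation}
Indeed, the first half of this path is constant near the saddles. The second half is the pullback by $\varphi_{1}$ of $\sigma_{t}^{*}\xi$. Over each Darboux ball $\sigma_{t}^{*}\xi$ is a loop, and it is contractible because $\mathrm{SO}(2n+1)/\mathrm{U}(n)$ is simply connected.

\subsection{An invariant contact structure}
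\label{sec:invariant}

\subsubsection{The suspension}
\label{sec:suspension}

Let $X=Y\times \R/\Z$, with circle coordinate $t$. A vector field $\Theta$ on $X$ with $\d t(\Theta)=1$ is equivalent to an isotopy $f_{t}$, $t\in \R$, satisfying $f_{t+1}=f_{t}f_{1}$. We denote the flow of $\Theta$ by $\Phi$.

By a \emph{structure} on a subset $\Omega\subset X$ we mean an almost contact structure on the vector bundle $\ker \d t$ over $\Omega$; in other words, a family $\eta_{t}$ of almost contact structures on the slices of $\Omega$. We call it \emph{trivial} if it is homotopic over $\Omega$ to the constant family $\xi$. The maps $\Phi_{T}$ send trivial structures to trivial structures, because $(\Phi_{T})_{*}\xi$ is homotopic to $\xi$ on all of $X$. If $\Omega$ is open, an \emph{invariant contact structure} is a structure which is contact on each slice and is locally preserved by $\Phi$.

If $Q\subset X$ is a hypersurface transverse to $\Theta$, the isomorphisms:
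\begin{equation}\label{eq:transversal}
  TQ\simeq TX/\R\Theta\simeq \ker \d t
\end{equation}
identify structures along $Q$ with almost contact structures on the $(2n+1)$-manifold $Q$. Since the flow gives local diffeomorphisms between $Q$ and the slices, an invariant structure is contact near $Q$ exactly when it induces a contact structure on $Q$.

\subsubsection{Attractors and orbit spaces}
\label{sec:attractors}

Let $\Theta_{0}$ be the vector field of the isotopy from \S\ref{sec:diffeo}. The orbits through $\Crit F\times\set{0}$ form a compact set $K$. Let $K_{0}$ be the part of $K$ coming from the local minima. Let $K_{1},\dots,K_{r}$ be the components coming from saddles, listed in non-decreasing order of $F$, and let $K_{r+1}$ be the part coming from the local maxima.

For $1\le j\le r$, the family $(f_{t})_{*}\xi$ defines an invariant contact structure $\xi_{j}$ near $K_{j}$. It is trivial near $K_{j}$: push forward by $f_{t}$ a based contraction of the loop in \eqref{eq:formal}.

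Call $\Theta$ \emph{admissible} if it agrees with $\Theta_{0}$ near $K$, and if every orbit outside $K$ converges in backward time to some $K_{j}$ and in forward time to some $K_{i}$ with $i<j$. The vector field $\Theta_{0}$ is admissible, since $F\circ f<F$ outside $\Crit F$.

For an admissible $\Theta$, let $A_{j}$, respectively $B_{j}$, be the set of points converging to $K_{0}\cup\dots\cup K_{j}$ in backward, respectively forward, time. By Conley's theory of Morse decompositions \cite[Chapter II]{conley}, $A_{j}$ is a compact attractor with open basin $B_{j}$. There is also a smooth Lyapunov function\footnote{By \cite{wilson} (see also \cite{fathi-pageault}), $B_{j}$ carries a smooth proper non-negative function which vanishes exactly on $A_{j}$ and has negative derivative along $\Theta$ elsewhere. Compose it with a diffeomorphism $[0,\infty)\to [0,1)$ which is sufficiently flat at infinity, extend it by $1$, and sum over $j=0,\dots,r$.} $G:X\to [0,r+1]$ satisfying:
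\begin{equation*}
  G|_{K_{j}}=j\quad\text{and}\quad \d G(\Theta)<0\text{ on }X\setminus K.
\end{equation*}
The closed hypersurface $Q_{j}=\set{G=j+1/2}$ meets each orbit in $B_{j}\setminus A_{j}$ exactly once, so it is the space of these orbits. An invariant contact structure on $B_{j}\setminus A_{j}$ therefore makes $Q_{j}$ a contact manifold which is independent of the choice of $G$. For $j=0$, this contact manifold depends only on the restriction of the vector field and of the structure to an arbitrarily small punctured neighbourhood of $K_{0}$.

\subsubsection{Passing a saddle}
\label{sec:passing}

\begin{lemma}\label{lemma:induction}
  For each $j=0,\dots,r$, there exist an admissible vector field $\Theta$ and an invariant contact structure $\zeta$ on $B_{j}\setminus K_{0}$ such that:
  \begin{enumerate}[label=(Z\arabic*)]
  \item\label{Z1} $\zeta=\xi_{i}$ near $K_{i}$ for $1\le i\le j$,
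  \item\label{Z2} $\zeta$ is trivial on $C\setminus K_{0}$ for every compact set $C\subset B_{j}$,
  \item\label{Z3} every component of $Q_{0}$ and of $Q_{j}$ is overtwisted.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For $j=0$, take $\Theta=\Theta_{0}$. By \ref{H1}, the almost contact structure which $\xi$ induces on $Q_{0}$ is homotopic to a contact structure that is overtwisted on every component. Let $\zeta$ be its invariant extension to $B_{0}\setminus K_{0}\simeq Q_{0}\times \R$. It is trivial, because this set deformation retracts onto $Q_{0}$.

  Now suppose that $\Theta,\zeta$ have been found for $j-1$, and write $Q=Q_{j-1}$. Identify $B_{j-1}\setminus A_{j-1}$ with $Q\times \R$ by $(x,s)\mapsto \Phi_{-s}(x)$, so that $\Theta=-\bd_{s}$. By \eqref{eq:transversal}, a structure $\eta$ on this set is a path $\eta^{s}$ of almost contact structures on $Q$, and invariant structures are constant paths. Decompose:
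  \begin{equation*}
    X=X^{-}\cup (Q\times [0,1])\cup X^{+},
  \end{equation*}
  where $X^{-}=\set{G\le j-1/2}$ and $X^{+}$ is the closure of what remains. The unstable manifold of $K_{j}$ meets $Q$ in $Z=A_{j}\cap Q$, which is a compact submanifold of positive codimension. It meets $X^{+}$ in the compact set:
  \begin{equation*}
    W=A_{j}\cap X^{+}=K_{j}\cup (Z\times [1,\infty)).
  \end{equation*}

  \emph{Step 1: a formal interpolation.} The sets $\Phi_{-T}(W)$ shrink to $K_{j}$ as $T\to\infty$. For large $T$, the push-forward $(\Phi_{T})_{*}\xi_{j}$ is therefore a trivial invariant contact structure on a neighbourhood of $W$. It agrees with $\xi_{j}$ near $K_{j}$, and we keep the name $\xi_{j}$ for it. By \ref{Z2}, $\zeta$ is trivial near $X^{-}\setminus K_{0}$. Since $W$ and $X^{-}$ are disjoint, we can cut off the two homotopies to $\xi$ and obtain a trivial structure $\eta$ on $X\setminus K_{0}$ which equals $\zeta$ on $X^{-}\setminus K_{0}$ and $\xi_{j}$ near $W$.

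  \emph{Step 2: the $h$-principle on $Q$.} The path $\eta^{s}$, $s\in [0,1]$, starts at a contact structure which is overtwisted on each component of $Q$, and its endpoint is contact near $Z$. Apply Lemma \ref{lemma:path} to each component. The resulting deformation extends to a homotopy of $\eta$ which is fixed on $X^{-}\setminus K_{0}$ and on a neighbourhood of $W$ in $X^{+}$. We may thus assume that $\eta^{s}$ is contact for all $s\in [0,1]$, and that $\eta^{1}$ is overtwisted on each component of $Q\setminus Z$. By Gray's theorem, there is a time-dependent vector field $\Gamma_{s}$ on $Q$ whose flow carries $\eta^{0}$ to $\eta^{s}$.

  \emph{Step 3: changing the flow.} For large $L$, choose a smooth non-decreasing function $\rho:\R\to [0,\infty)$ such that $\rho(s)=0$ for $s\le 1$, $\rho=1$ near $L$, $\rho(s)=s$ for $s\ge L+1$, and $\rho'\le 2/L$ on $[0,L]$. Replace $\eta^{s}$ by $\eta^{\rho(s)}$. This preserves triviality, and it does not change $\eta$ on $X^{-}$, where the path is constant. The new structure equals $\xi_{j}$ near $W_{L}=K_{j}\cup (Z\times [L,\infty))$.

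  Let $\Theta'$ agree with $\Theta$ outside $Q\times [0,L]$, and on that set define:
  \begin{equation*}
    \Theta'=-\bd_{s}-\rho'(s)\Gamma_{\rho(s)}.
  \end{equation*}
  Since $t(x,s)=t(x,0)-s$, we have:
  \begin{equation*}
    \d t(\Theta')=1-\rho'(s)\,\d t|_{Q}(\Gamma_{\rho(s)}),
  \end{equation*}
  and this is positive once $L$ is large enough. Every convex combination of $\Theta$ and $\Theta'$ is then transverse both to the slices and to the hypersurfaces $Q\times \set{s}$. We may therefore convert the path $\eta^{\rho(s)}$ into a structure by using \eqref{eq:transversal} for $\Theta'$ instead of $\Theta$, without changing the homotopy class. Call the resulting trivial structure $\eta'$, and rescale $\Theta'$ so that $\d t(\Theta')=1$.

  By the choice of $\Gamma$, the holonomy of $\Theta'$ between the hypersurfaces $Q\times \set{s}$, $s\le L$, respects the contact structures $\eta^{\rho(s)}$. Let $\Omega$ be the union of $X^{-}$, $Q\times [0,L)$, and a small open neighbourhood of $W_{L}$. Then $\Omega$ is open, and $\eta'$ is a $\Theta'$-invariant contact structure on $\Omega\setminus K_{0}$.

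  An orbit of $\Theta'$ either is an orbit of $\Theta$ or crosses $Q\times [0,L]$ exactly once. In the second case it comes from some $K_{i}$ with $i\ge j$ and goes to some $K_{i}$ with $i<j$. Hence $\Theta'$ is admissible.

  \emph{Step 4: extension to the basin.} From now on, $\Phi,G,A_{j},B_{j},Q_{j}$ refer to $\Theta'$. We have $A_{j}\subset \Omega$. For large $T$, the set $\Phi_{T}(\set{G<j+1/2})$ is thus a forward invariant neighbourhood of $A_{j}$ contained in $\Omega$. Every compact subset of $B_{j}$ eventually flows into it. Pulling back $\eta'$ by the flow defines an invariant contact structure $\zeta'$ on $B_{j}\setminus K_{0}$, and \ref{Z2} holds because $\eta'$ is trivial.

  The structure $\zeta'$ agrees with $\eta'$ at every point whose forward orbit stays in $\Omega$. This applies near $K_{0},\dots,K_{j}$, which gives \ref{Z1} and the assertion about $Q_{0}$. It also applies on $Q\times \set{L}$. The flow therefore identifies $(Q\setminus Z,\eta^{1})$ with the set of points of $Q_{j}$ which are not in the stable manifold of $K_{j}$. That stable manifold has positive codimension, so every component of $Q_{j}$ contains a component of $Q\setminus Z$. By Step 2, it is overtwisted.
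\end{proof}

\subsection{The contact form}
\label{sec:form}

Apply Lemma \ref{lemma:induction} with $j=r$, noting that $B_{r}=X\setminus K_{r+1}$. Henceforth $f_{t}$ denotes the isotopy of the resulting vector field, $f=f_{1}$, and $G$ denotes the restriction of its Lyapunov function to $Y\times \set{0}$. The new map $f$ agrees with the old one near $\Crit F$, and $G\circ f<G$ outside $\Crit F$. It preserves the contact structure $\zeta_{0}$ on $Y\setminus P$, which equals $\xi$ near the saddles and is homotopic to $\xi$ over compact sets.

\emph{Every punctured neighbourhood of a point of $P$ is overtwisted for $\zeta_{0}$.} Indeed, projection along the flow is a covering map from $(B_{0}\setminus K_{0})\cap \set{t=0}$ to $Q_{0}$, and it is a local contactomorphism. Each periodic orbit of minima attracts some component of $Q_{0}$. By \ref{Z3} that component contains an overtwisted ball. The ball lifts to $Y$, and its forward iterates under $f$ enter every neighbourhood of every point of the periodic orbit. For the maxima, use $Q_{r}$ and backward iterates.

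\subsubsection{Solid tori around the extrema}
\label{sec:solid-tori}

\begin{lemma}\label{lemma:tori}
  Each $p\in P$ has arbitrarily small compact neighbourhoods $U_{p}\simeq S^{1}\times D^{2n}$ such that, near $\bd U_{p}$, the structure $\zeta_{0}$ has a contact form whose Reeb vector field is tangent to $\bd U_{p}$.
\end{lemma}
\begin{proof}
  Identify a small open ball around $p$ with $\R^{2n+1}$ so that $p=0$ and the standard structure $\xi_{\mathrm{st}}$ induces the same orientation as $\xi$. Choose a knot through the origin which is transverse to $\xi_{\mathrm{st}}$. It has a tubular neighbourhood $U\simeq S^{1}\times D^{2n}$ near which $\xi_{\mathrm{st}}=\ker(\d\theta+\lambda)$, and the Reeb vector field $\bd_{\theta}$ is tangent to $Z=\bd U$.

  Let $M\subset \R^{2n+1}\setminus \set{0}$ be a compact spherical shell whose interior contains $Z$ and an overtwisted ball for $\zeta_{0}$. Over $M$, both $\zeta_{0}$ and $\xi_{\mathrm{st}}$ are homotopic to $\xi$. Cut off a homotopy from $\zeta_{0}$ to $\xi_{\mathrm{st}}$ near $\bd M$, and apply Lemma \ref{lemma:path} followed by Gray's theorem. We obtain a diffeomorphism $h$ supported in $M$ with $h_{*}\zeta_{0}=\xi_{\mathrm{st}}$ near $Z$. Take $U_{p}=h^{-1}(U)$.
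\end{proof}

Fix disjoint neighbourhoods $U_{p}$ as in the lemma. If $p$ is a minimum, we take $U_{p}$ so small that $G<1/2$ on it and that its iterates under $f^{q}$ converge uniformly to $p$. If $p$ is a maximum, we require $G>r+1/2$ and convergence under $f^{-q}$. Introduce the compact set:
\begin{equation*}
  Y_{0}=Y\setminus \bigcup_{p\in P}\Int U_{p}.
\end{equation*}

\subsubsection{The sign of the scaling exponent}
\label{sec:sign}

\begin{lemma}\label{lemma:form}
  There exist a positive integer $N\equiv 1 \pmod q$ and a contact form $\alpha$ for $\zeta_{0}$ on $Y\setminus P$ such that:
  \begin{enumerate}[label=(F\arabic*)]
  \item\label{F1} $f^{N}(U_{p})\subset U_{\sigma(p)}$ for each minimum $p$, and $f^{-N}(U_{p})\subset U_{\sigma^{-1}(p)}$ for each maximum $p$,
  \item\label{F2} the Reeb vector field of $\alpha$ is tangent to each $\bd U_{p}$ and to each neutral sphere,
  \item\label{F3} the scaling exponent $g$ of $f^{N}$ vanishes on the neutral spheres and is negative on the rest of $Y_{0}$.
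  \end{enumerate}
\end{lemma}
\begin{proof}
  Property \ref{F1} holds for all large $N\equiv 1\pmod q$. Extend $\alpha_{1}$ from a neighbourhood of the saddles to a contact form for $\zeta_{0}$ on $Y\setminus P$ which agrees near each $\bd U_{p}$ with the form from Lemma \ref{lemma:tori}.

  Choose compact intervals $J_{-}\subset (0,1)$ and $J_{+}\subset (r,r+1)$ whose interiors contain all values of $G$ on the hypersurfaces $\bd U_{p}$. Let $H=\chi\circ G$, where $\chi'\ge 0$ vanishes exactly on $J_{-}\cup J_{+}$. On the compact set $G^{-1}(J_{-}\cup J_{+})$, the function $G-G\circ f$ has a positive lower bound. So, for large $N$, the numbers $G(x)$ and $G(f^{N}(x))$ never lie in the same interval $J_{\pm}$. Fix such an $N$. Then:
  \begin{equation}\label{eq:decrease}
    H\circ f^{N}<H\text{ outside }\Crit F,\qquad H\circ f^{N}=H\text{ on }\Crit F.
  \end{equation}

  Put $\alpha=e^{cH}\alpha_{1}$ with $c>0$. If $g_{1}$ is the scaling exponent of $f^{N}$ relative to $\alpha_{1}$, then:
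  \begin{equation*}
    g=g_{1}+c(H\circ f^{N}-H).
  \end{equation*}
  By \eqref{eq:local-exponent}, we have $g_{1}=-2N$ near the contracting saddles and $g_{1}=0$ near the neutral spheres. By \eqref{eq:decrease}, property \ref{F3} therefore holds on an open neighbourhood of the saddles which does not depend on $c$. The complement of this neighbourhood in $Y_{0}$ is compact and disjoint from $\Crit F$, so $g<0$ there as soon as $c$ is large.

  It remains to check \ref{F2}. The forms $\alpha$ and $\alpha_{1}$ have proportional Reeb vector fields at every point where $\d H=0$. This is the case near $\bd U_{p}$, by the choice of $\chi$. Along a neutral sphere $S$, the restriction of $G$ to the local stable manifold has a minimum, and its restriction to the local unstable manifold has a maximum. These two manifolds are transverse along $S$, so $\d G=0$ and $\d H=0$ there. The claim now follows from Lemma \ref{lemma:tori} and \eqref{eq:neutral}.
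\end{proof}

\subsection{Filling in the extrema}
\label{sec:filling}

For each $p\in P$, choose a closed ball $D_{p}$ around $p$ which is disjoint from the compact set $Y_{0}\cup f^{N}(Y_{0})$. In particular, $D_{p}\subset \Int U_{p}$. Choose also two disjoint overtwisted balls for $\zeta_{0}$ in $\Int D_{p}\setminus \set{p}$.

Let $\mathcal{N}\subset X$ be a compact neighbourhood of $K_{0}\cup K_{r+1}$, with slices $\mathcal{N}_{t}$. Take it so thin that the sets $f_{t}^{-1}(\mathcal{N}_{t})$, $t\in [0,N]$, lie in $\bigcup \Int D_{p}$ and miss the chosen overtwisted balls. By \ref{Z2}, there is a trivial structure $\eta$ on all of $X$ which agrees with $\zeta$ near $X\setminus \Int\mathcal{N}$. By \ref{H1}, after a homotopy supported in $\Int \mathcal{N}$, its slice $\eta_{0}$ is a contact structure on $Y$. Triviality says that $\eta_{t}$ is a contractible loop of almost contact structures in the homotopy class of $\xi$.

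Consider the path $f_{t}^{*}\eta_{t}$, $t\in [0,N]$. It joins the contact structures $\eta_{0}$ and $(f^{N})^{*}\eta_{0}$. Since $\zeta$ is invariant, the path is constant outside a compact subset of $\bigcup \Int D_{p}$, and it is constant on the chosen overtwisted balls. By \ref{H2}, applied in each $D_{p}$, it is homotopic with fixed endpoints to a path of contact structures $\theta_{t}$ which is still constant outside a compact subset of $\bigcup \Int D_{p}$. Gray's theorem provides an isotopy $\kappa_{t}$, supported in $\bigcup \Int D_{p}$, with $(\kappa_{t})_{*}\eta_{0}=\theta_{t}$. Define:
\begin{equation*}
  \psi=f^{N}\circ \kappa_{N}.
\end{equation*}
Then $\psi$ is a contactomorphism of $\eta_{0}$ which agrees with $f^{N}$ near $Y_{0}$.

Choose a contact form for $\eta_{0}$ which agrees with $\alpha$ outside $\bigcup D_{p}$, and call it $\alpha$ again. Nothing has changed near $Y_{0}\cup f^{N}(Y_{0})$, and $\kappa_{N}$ preserves each $U_{p}$. Hence \ref{F1}, \ref{F2} and \ref{F3} hold with $\psi$ in place of $f^{N}$. By \ref{F2}, each $U_{p}$ and each neutral sphere is invariant under the Reeb flow.

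The smooth isotopy $f_{t}\kappa_{t}$, $t\in [0,N]$, joins the identity to $\psi$. The loop $(f_{t}\kappa_{t})_{*}\eta_{0}=(f_{t})_{*}\theta_{t}$ is homotopic to the loop $\eta_{t}$ traversed $N$ times, so it is contractible. If $p$ is a minimum and $B,B'\subset D_{p}$ are the chosen overtwisted balls, then $\psi(B)\subset U_{\sigma(p)}$ misses $B'$. By Lemma \ref{lemma:isotopy}, $\psi$ is the time-1 map of a contact isotopy.

Now let $k\ge 1$ not be divisible by $q$, and suppose that $x$ is a translated point of $\psi^{k}$. If one of the points $x,\psi^{k}(x)$ lies in some $U_{p}$, then both do, as they share a Reeb orbit. But \ref{F1} gives $\psi^{k}(x)\in U_{\sigma^{k}(p)}$ if $p$ is a minimum, and $x\in U_{\sigma^{-k}(p)}$ if $p$ is a maximum. Both are impossible, because $p$ has period $q$.

Thus neither $x$ nor $\psi^{k}(x)$ lies in a solid torus. The union of the solid tori around the minima is forward invariant, and the union of those around the maxima is backward invariant. Hence all of $x,\psi(x),\dots,\psi^{k}(x)$ lie in $Y_{0}$. The scaling exponent of $\psi^{k}$ at $x$ is:
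\begin{equation*}
  g(x)+g(\psi(x))+\dots+g(\psi^{k-1}(x))=0,
\end{equation*}
and every term is non-positive by \ref{F3}. So $g(x)=0$, and $x$ lies on a neutral sphere $S$. The Reeb orbit through $x$ stays in $S$, whereas $\psi^{k}(x)$ lies on $\sigma^{Nk}(S)=\sigma^{k}(S)$, which is disjoint from $S$. This contradiction shows that $\psi^{k}$ has no translated points.

Finally, $\eta_{0}$ is overtwisted and homotopic to $\xi$. By \ref{H3}, a diffeomorphism carries $\eta_{0}$ to $\xi$, and transporting $\alpha$ and $\psi$ by it proves Theorem \ref{theorem:main}.\qed

\end{document}
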